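\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ff}{\mathbf{F}_l}
\newcommand{\Ffbar}{\overline{\mathbf{F}}_l}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hh}{\widehat{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
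\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{Cuspidality of torsion classes in congruence towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Eisenstein series of given weight and level is cuspidal modulo a prime~$l$ only when $l$ divides a certain Bernoulli number or Euler factor. For a general arithmetic group, the corresponding question is whether a torsion cohomology class is interior, that is, whether it vanishes on the Borel--Serre boundary.

We answer this question in congruence towers, for every simple group over every number field, every prime~$l$ and every degree. The completed cohomology modulo~$l^s$ is interior, up to a quotient on which all unipotent elements act trivially. We also prove that each Eisenstein generalized Hecke eigenspace modulo~$l$ grows strictly faster than its boundary cohomology. This applies to sums of $n$ Galois characters of an arbitrary number field, under a parity condition.

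The proofs use the Bruhat decomposition and the fact that a Levi subgroup joins two opposite cusps.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime number~$l$. An odd representation $\rho\colon\Gal(\overline{\Q}/\Q)\to\GL_2(\Ffbar)$ which is a sum of two characters is attached to an Eisenstein series. It is also attached to a cusp form \cite[Thm.~2.1]{BM16}. If $\rho$ has Serre type $(N,k,\varepsilon)$ with $l>k+1$, Billerey and Menares \cite[Thm.~1]{BM18} prove that this cusp form can be found in type $(N,k,\varepsilon)$ exactly when a Bernoulli number or an Euler factor vanishes modulo~$l$. Their condition says that the constant terms of the Eisenstein series vanish modulo~$l$ at all cusps. So there is an arithmetic obstruction to cuspidality in a given weight and level, and it disappears when these are allowed to vary.

The purpose of this article is to determine what remains of this obstruction, as the level grows, for an arbitrary arithmetic group. In general there are neither holomorphic forms nor $q$-expansions, and one works with cohomology. The constant terms of a class are then replaced by its restriction to the boundary.

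Let $G$ be a connected reductive group over~$\Q$ having a proper parabolic $\Q$-subgroup. Groups over number fields are included by restriction of scalars. Let $\Sigma$ be a finite set of primes containing~$l$ and put $G_\Sigma=\prod_{p\in\Sigma}G(\Q_p)$. Write $\A^\Sigma$ for the finite ad\`eles away from~$\Sigma$. Fix a compact open subgroup $K^\Sigma=\prod_{p\notin\Sigma}K_p$ of $G(\A^\Sigma)$ in which each $K_p$ is a special maximal compact subgroup. For a small enough compact open subgroup $K\subset G_\Sigma$, we have the manifold
\[
Y_K=G(\Q)\backslash G(\A)/K_\infty^\circ A_\infty K^\Sigma K .
\]
Here $K_\infty\subset G(\R)$ is a maximal compact subgroup, and $A_\infty$ is the identity component of the real points of the maximal $\Q$-split central torus. Let $\partial Y_K$ be the Borel--Serre boundary. The \emph{interior cohomology} $H^*_!(Y_K,-)$ is the kernel of restriction to $\partial Y_K$, or equivalently the image of the cohomology with compact supports. For $R=\Z/l^s\Z$, set
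\[
\Hh^i=\varinjlim_K H^i(Y_K,R),\qquad \Hh^i_\partial=\varinjlim_K H^i(\partial Y_K,R),
\]
and define $\Hh^i_c$ and $\Hh^i_!$ in the same way. These are smooth representations of~$G_\Sigma$. When $\Sigma=\{l\}$ they are the completed cohomology groups modulo~$l^s$ of \cite{CE12}.

The map $\Hh^i_c\to\Hh^i$ has been studied at both ends of the range of degrees. Hill \cite{Hi10} proves that it is onto in large degrees. For groups attached to Shimura varieties of pre-abelian type, Hansen and Johansson \cite[Thm.~1.4]{HJ23} prove that it is onto from the middle degree upwards. For $\SL_n$ and $i$ small compared with~$n$, Calegari and Emerton \cite{CE16} show that completed cohomology modulo~$l^s$ is finite. Congruences between Eisenstein classes and cusp forms have been obtained from the geometry of Shimura varieties by Ghitza \cite{Gh06} and by Scholze \cite[Thm.~4.3.1]{Sc15}. For $\GL_n$, reducible Galois representations have been attached to classes coming from the boundary \cite{AS00,AD14}.

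Let $G_\Sigma^+$ be the subgroup of $G_\Sigma$ generated by the $\Q_p$-points of the unipotent radicals of the parabolic $\Q_p$-subgroups, for $p\in\Sigma$. For $\GL_n$ over a number field~$F$, it is $\prod_{p\in\Sigma}\SL_n(F\otimes\Q_p)$. Our main result holds in all degrees, with no assumption on~$l$ or on~$G(\R)$.

\begin{theorem}\label{main}
Assume that the derived group of $G$ is almost simple over~$\Q$. For every $i\geq0$, the group $G_\Sigma^+$ acts trivially on
\[
\Hh^i/\Hh^i_!\;\simeq\;\operatorname{im}\bigl(\Hh^i\to\Hh^i_\partial\bigr)\;=\;\ker\bigl(\Hh^i_\partial\to\Hh^{i+1}_c\bigr).
\]
If moreover $G$ is semisimple and $\Sigma=\{l\}$, then $\Hh^i_!$ has finite index in~$\Hh^i$.
\end{theorem}

The quotient is not always zero, as the constant functions show.

Here is a concrete form of the theorem. Suppose that $G$ is almost simple and simply connected, so that $G_\Sigma^+=G_\Sigma$. Let $c$ be a class modulo~$l^s$ of any level and $T$ any Hecke operator. Taking $\Sigma$ large, we see that $Tc-\deg(T)c$ becomes interior on a congruence cover. Hence \emph{an eigenclass becomes interior on a congruence cover as soon as its eigenvalues differ modulo~$l$ from those of the constant function}. With rational coefficients, by contrast, a class that is not interior stays so on every finite cover.

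A class may of course become zero on a cover. Our second result measures how many interior classes there are. Fix a compact open subgroup $U\subset\prod_{p\in\Sigma\setminus\{l\}}G(\Q_p)$ of pro-order prime to~$l$ and a small uniform open subgroup $K(0)\subset G(\Q_l)$. Let $K(r)$ be the group of $l^r$-th powers in $K(0)$ and put $Y_r=Y_{UK(r)}$. Let $\m$ be a maximal ideal of the Hecke algebra $\Ff[K^\Sigma\backslash G(\A^\Sigma)/K^\Sigma]$ and let $P$ be a proper parabolic $\Q$-subgroup. We say that $\m$ is \emph{Eisenstein along~$P$} if, for some~$r$, it occurs in the mod~$l$ cohomology of the faces of type~$P$ of $\partial Y_r$ (see paragraph~\ref{ss:notation}). Every ideal occurring in $H^*(\partial Y_r,\Ff)$ is Eisenstein along some~$P$.

\begin{theorem}\label{main2}
Let $G$ be any reductive group as above. Let $\m$ be Eisenstein along a parabolic subgroup of corank~$a$ with unipotent radical~$N$. Then there is an integer $\delta\geq\dim N+a$ such that, as $r\to\infty$,
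\[
\dim H^*(Y_r,\Ff)_\m\asymp l^{r\delta}\qquad\text{and}\qquad \dim H^*(\partial Y_r,\Ff)_\m\ll l^{r(\delta-1)} .
\]
In particular, $\dim H^*_!(Y_r,\Ff)_\m=\bigl(1+O(l^{-r})\bigr)\dim H^*(Y_r,\Ff)_\m$.
\end{theorem}

For reducible Galois representations this gives the following.

\begin{cor}\label{cor:galois}
Let $F$ be a number field and $n\geq2$. Let $\nu_1,\dots,\nu_n$ be characters $\Gal(\overline F/F)\to\Ffbar^\times$, unramified outside~$\Sigma$, such that each $\nu_i/\nu_{i+1}$ sends every complex conjugation to~$-1$. Let $G=\mathrm{Res}_{F/\Q}\GL_n$ and let $\m$ be the maximal ideal attached to $\nu_1\oplus\dots\oplus\nu_n$. If $U$ is small enough, then as $r\to\infty$
\[
\dim H^*_!(Y_r,\Ff)_\m\sim\dim H^*(Y_r,\Ff)_\m\gg l^{\,r\left([F:\Q]\,n(n-1)/2+n-1\right)} .
\]
\end{cor}

These results do not determine the least level at which a class becomes interior, so they do not contain the criterion of \cite{BM18}. Nor do we claim that the interior classes lift to characteristic zero.

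The idea of the proofs is as follows. In the tower, unipotent groups have no higher cohomology, so a face of the boundary has the cohomology of a Levi subgroup. That Levi subgroup also belongs to the opposite face. Any finite set of flags over $\prod_{p\in\Sigma}\Q_p$ has a common opposite flag, and the restrictions of a global class to these flags can all be compared there. The Bruhat decomposition then shows that a global class which vanishes at one flag vanishes on the whole boundary. At one flag, the highest root group acts trivially, and Theorem~\ref{main} follows. Theorem~\ref{main2} comes from playing the same comparison against Poincar\'e duality.

Several ingredients are borrowed. The vanishing for unipotent groups is in \cite{Hi10}. Replacing a parabolic subgroup by a Levi subgroup is familiar from homological stability \cite{NS89}. Our use of Bruhat cells is modelled on the Solomon--Tits theorem, in the $p$-adic form of \cite{BS76}, and on Davis's computation of the homology of spaces glued from copies of a chamber \cite[Ch.~8]{Da08}. The duality spectral sequence is that of \cite{CE12}.

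Section~\ref{s:boundary} describes the boundary cohomology by sheaves on flag varieties and proves that one flag suffices. Section~\ref{s:background} gathers the facts we need on admissible representations. The main results are proved in Section~\ref{s:proofs}.

\section{The boundary and the flag variety}\label{s:boundary}

The aim of this section is Proposition~\ref{prop:one_flag}, which tests the vanishing of a class on the boundary at a single flag.

\subsection{Notation and definitions}\label{ss:notation}
Fix a maximal $\Q$-split torus~$S$ of~$G$ and a set $\Delta$ of simple roots for~$S$. For $J\subset\Delta$, let $P_J=M_JN_J$ be the standard parabolic subgroup and $P_J^-=M_JN_J^-$ its opposite. Thus $P_\emptyset$ is minimal and $P_\Delta=G$. For a $\Q$-subgroup~$H$, put $H_\Sigma=\prod_{p\in\Sigma}H(\Q_p)$.

After conjugating~$K^\Sigma$, we may assume that each~$K_p$ fixes a special point in the apartment of a maximal $\Q_p$-split torus containing~$S$. Then, for $P=MN$ equal to $P_J$ or $P_J^-$ and for $p\notin\Sigma$, we have \cite[\S3.5]{Ca79}
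\begin{equation}\label{eq:iwasawa}
G(\Q_p)=P(\Q_p)K_p,\qquad P\cap K_p=(M\cap K_p)(N\cap K_p).
\end{equation}

Let $X=G(\R)/K_\infty A_\infty$ and $\pi_0=\pi_0(G(\R))$. We recall the following from \cite{BS73}. To each parabolic $\Q$-subgroup~$P$ is attached a contractible manifold with boundary $\overline{e}(P)$, and $\overline{e}(G)$ has interior~$X$. The boundary of $\overline{e}(P)$ is covered by the $\overline{e}(P')$ with $P'$ maximal in~$P$, and the nerve of this covering is the Tits building of the Levi quotient of~$P$. Set
\[
Y_{J,K}=P_J(\Q)\backslash\bigl(\overline{e}(P_J)\times\pi_0\times G(\A_f)/K^\Sigma K\bigr).
\]
For small~$K$ this is a compact manifold with boundary, and $Y_{\Delta,K}$ is the Borel--Serre compactification of~$Y_K$. By the cohomology of the faces of type~$P_J$ we mean that of~$Y_{J,K}$. The group $P_J(\Q)$ acts on the orientations of $\overline{e}(P_J)$ through a character of~$\pi_0$. So the $Y_{J,K}$ are oriented, compatibly with the Hecke correspondences.

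\subsection{The setting}\label{ss:setting}
Let $H$ be a $\Q$-subgroup of~$G$ and let $\Omega\subset G_\Sigma$ satisfy $H_\Sigma\Omega=\Omega$. We consider the complex of group cochains
\[
\cC(H,\Omega)=\varinjlim_K C^\bullet\Bigl(H(\Q),\ \Map\bigl(\pi_0\times H(\A^\Sigma)K^\Sigma/K^\Sigma\times\Omega K/K,\ R\bigr)\Bigr).
\]
For $H'\subset H$ and $\Omega'\subset\Omega$ there is a restriction map $\cC(H,\Omega)\to\cC(H',\Omega')$, and these maps are transitive on the level of cochains. Right translation by $g\in G_\Sigma$ gives isomorphisms $\cC(H,\Omega g)\simeq\cC(H,\Omega)$ compatible with restriction.

Put $\cC_J=\cC(P_J,G_\Sigma)$. By \eqref{eq:iwasawa} and the contractibility of $\overline{e}(P_J)$, its cohomology is $\varinjlim_KH^*(Y_{J,K},R)$. A chamber is a strict fundamental domain for a Tits building. Therefore, for $J'\subset\Delta$,
\begin{equation}\label{eq:boundary}
\varinjlim_K H^*(\partial Y_{J',K},R)=H^*\Bigl(\Tot\bigoplus_{J\subsetneq J'}\cC_J\Bigr).
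\end{equation}
Here $\cC_J$ lies in column $|J'\setminus J|-1$, and the horizontal differentials are alternating sums of restrictions. Restriction to the boundary is induced by the maps from $\cC_{J'}$ to column~$0$.

Let $\cF_J=P_{J,\Sigma}\backslash G_\Sigma$, a profinite set. Write $\cF=\cF_\emptyset$, let $x_0\in\cF$ be the trivial coset and let $\pr_J\colon\cF\to\cF_J$ be the projection. The locally constant functions on~$\cF_J$ act on $\cC_J$ by multiplication. Hence $\cC_J$ is the complex of global sections of a complex of sheaves on~$\cF_J$. Its sections over a closed subset~$Z$ with preimage $\Omega\subset G_\Sigma$ form the complex $\cC_J(Z)=\cC(P_J,\Omega)$, since the sets $ZK$ are a basis of neighbourhoods of~$Z$. Recall that on a profinite set, taking sections over a closed subset is exact, and restriction to a smaller closed subset is onto.

For a closed subset $Z\subset\cF$, we set
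\[
\cK(Z)=\Tot\bigoplus_{J\subsetneq\Delta}\cC_J\bigl(\pr_J(Z)\bigr).
\]
It receives a map from~$\cC_\Delta$. We have $H^*(\cC_\Delta)=\Hh^*$ and $H^*(\cK(\cF))=\Hh^*_\partial$.

\subsection{Restriction to one flag}

\begin{prop}\label{prop:one_flag}
Let $c\in\Hh^i$. If the image of $c$ in $H^i(\cK(\{x_0\}))$ is zero, then so is its image in~$\Hh^i_\partial$.
\end{prop}

The proof needs three lemmas. The first is a form of the vanishing result for unipotent groups in \cite{Hi10}.

\begin{lemma}\label{lem:unipotent}
Let $M=M_J$, let $V$ be a $\Q$-subgroup of $N_J$ or of $N_J^-$ normalized by~$M$, and put $H=MV$. For every $g\in G_\Sigma$, the restriction
\[
\cC(H,H_\Sigma g)\longrightarrow\cC(M,M_\Sigma g)
\]
is a quasi-isomorphism. For $g=1$, inflation along $H\to M$ is a right inverse.
\end{lemma}

\begin{proof}
We may assume $g=1$. Inflation is defined thanks to \eqref{eq:iwasawa}, and it is a right inverse of restriction. We show that it is a quasi-isomorphism.

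Let $A_K$ be the module of functions in the definition of $\cC(H,H_\Sigma)$. Since $V(\Q)$ is dense in $V(\A_f)$, its invariants in $A_K$ are the functions pulled back from~$M$. By the Hochschild--Serre spectral sequence, it suffices to find for each~$K$ a subgroup $K'$ such that
\[
H^j(V(\Q),A_K)\longrightarrow H^j(V(\Q),A_{K'})
\]
is zero for all $j>0$. We may take $K=\prod_{p\in\Sigma}K_p$.

By Shapiro's lemma, the source is a product of groups $H^j(\Gamma_h,R)$, where $h\in H(\A_f)$ and $\Gamma_h=V(\Q)\cap hK^\Sigma Kh^{-1}$. The map is given by restrictions to subgroups. The group $\Gamma_h$ is finitely generated, torsion-free and nilpotent. So $H^j(\Gamma_h,R)$ is the continuous cohomology of its pro-$l$ completion, which is $V(\Q_l)\cap h_lK_lh_l^{-1}$. As $V$ is normal in~$H$, conjugation identifies this group with $V(\Q_l)\cap K_l$, for every~$h$. The continuous cohomology of the latter group is finite. Its part of positive degree therefore vanishes on restriction to some open subgroup, and this gives~$K'$.
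\end{proof}

The next lemma says that, over any finite set of flags, the stalks of the $\cC_J$ form a constant system.

\begin{lemma}\label{lem:opposite}
Let $Z\subset\cF$ be finite and non-empty. There are complexes $\cX_J$ for $J\subset\Delta$, with transitive maps $\cX_{J'}\to\cX_J$ for $J\subset J'$, and quasi-isomorphisms
\[
\cC_J(\{y\})\longrightarrow\mathcal{L}_J(y)\longleftarrow\cX_J\qquad\bigl(J\subset\Delta,\ y\in\pr_J(Z)\bigr)
\]
with the following property. There are transitive maps $\mathcal{L}_{J'}(y')\to\mathcal{L}_J(y)$, for $J\subset J'$ and $y'$ the image of~$y$, which are compatible with the maps $\cC_{J'}(\{y'\})\to\cC_J(\{y\})$ and $\cX_{J'}\to\cX_J$.
\end{lemma}

\begin{proof}
The set $x_0N^-_{\emptyset,\Sigma}$ is open and dense in~$\cF$. After a right translation, we may assume that it contains~$Z$. Write $y=P_{J,\Sigma}\,n$ with $n\in N^-_{\emptyset,\Sigma}$. The coset $M_{J,\Sigma}\,n$ depends only on~$y$, because $P_J\cap N_\emptyset^-\subset M_J$. It is contained both in $P_{J,\Sigma}\,n$ and in $P^-_{J,\Sigma}\,n=P^-_{J,\Sigma}$. Put
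\[
\mathcal{L}_J(y)=\cC(M_J,M_{J,\Sigma}\,n),\qquad\cX_J=\cC(P_J^-,P^-_{J,\Sigma}).
\]
All the required maps are restrictions, so they are compatible. The two displayed in the statement are quasi-isomorphisms by Lemma~\ref{lem:unipotent}.
\end{proof}

\begin{lemma}\label{lem:bruhat}
There are closed subsets $\{x_0\}=Z_0\subset Z_1\subset\dots\subset Z_m=\cF$ and non-empty subsets $I_1,\dots,I_m$ of $\Delta$ such that the sets $C_k=Z_k\setminus Z_{k-1}$ have the following properties.
\begin{enumerate}
\item If $J\cap I_k=\emptyset$, then $\pr_J$ is injective on $C_k$, and $\pr_J(C_k)$ does not meet $\pr_J(Z_{k-1})$.
\item For each $x\in C_k$, there is a finite formal sum $z=[x]+\sum n_y[y]$, with $n_y\in\Z$ and $y\in Z_{k-1}$, such that $\pr_J(z)=0$ whenever $J\cap I_k\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use standard facts from \cite{BT65}. For each $p\in\Sigma$, choose a minimal parabolic $\Q_p$-subgroup inside~$P_\emptyset$. Let $B\subset G_\Sigma$ be the product of their groups of points. It belongs to a Tits system with finite Weyl group~$W$, and we write $|w|$ for the length of $w\in W$. We have $P_{J,\Sigma}=BW_JB$, where $W_J$ is generated by a set $\mathsf{S}_J$ of simple reflections. This set corresponds to the local simple roots whose restriction to~$S$ lies in $J\cup\{0\}$. Hence $\mathsf{S}_J=\mathsf{S}_\emptyset\cup\bigcup_{\alpha\in J}\mathsf{S}_{\{\alpha\}}$.

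Let $D(w)$ be the set of simple reflections $\sigma$ with $|\sigma w|<|w|$. Then $w$ is the shortest element of $W_Jw$ if and only if $D(w)\cap\mathsf{S}_J=\emptyset$. List the elements with $D(w)\cap\mathsf{S}_\emptyset=\emptyset$ as $1=w_0,w_1,\dots,w_m$, by non-decreasing length. Put
\[
C_k=x_0w_kB,\qquad Z_k=C_0\cup\dots\cup C_k,\qquad I_k=\{\alpha\in\Delta: D(w_k)\cap\mathsf{S}_{\{\alpha\}}\neq\emptyset\}.
\]
The cells $C_k$ partition~$\cF$. The closure of a cell adds only cells of smaller length, so $Z_k$ is closed. For $k\geq1$ the set $D(w_k)$ is non-empty, and so is~$I_k$.

If $J\cap I_k=\emptyset$, then $w_k$ is the shortest element of $W_Jw_k$. So $C_k$ maps bijectively onto a $B$-orbit in~$\cF_J$, and the other cells above this orbit have greater length. This is~(1).

Let $x=x_0w_kb$ with $b\in B$, and let $W'$ be the group generated by $D(w_k)$. Set
\[
z=\sum_{u\in W'}(-1)^{|u|}[x_0uw_kb].
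\]
The element $w_k$ is the unique longest one in $W'w_k$, so the terms with $u\neq1$ lie in~$Z_{k-1}$. If $J$ meets~$I_k$, pick $\sigma\in D(w_k)\cap\mathsf{S}_J$. The terms indexed by $u$ and $\sigma u$ have opposite signs and the same image in~$\cF_J$. This is~(2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one_flag}]
We prove by induction on~$k$ that $c$ vanishes in $H^i(\cK(Z_k))$. The case $k=0$ is the hypothesis. Let $k\geq1$ and write $I=I_k$.

Let $\cR$ be the kernel of the surjection $\cK(Z_k)\to\cK(Z_{k-1})$. If $J$ meets~$I$, then $\pr_J(Z_k)=\pr_J(Z_{k-1})$ by Lemma~\ref{lem:bruhat}(2). Otherwise, Lemma~\ref{lem:bruhat}(1) and the compactness of $Z_k$ show that $\pr_J$ is a homeomorphism from $C_k$ onto $\pr_J(Z_k)\setminus\pr_J(Z_{k-1})$. Therefore $\cR$ consists of the compactly supported sections of a complex of sheaves on~$C_k$, whose stalk at~$x$ is
\[
\cR_x=\Tot\bigoplus_{J\cap I=\emptyset}\cC_J(\{\pr_J(x)\}).
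\]
By induction, the image of $c$ in $H^i(\cK(Z_k))$ comes from a class $b\in H^i(\cR)$. The space $C_k$ is locally compact and totally disconnected. So it is enough to show that each stalk $b_x\in H^i(\cR_x)$ is zero.

Fix $x\in C_k$ and take $z$ as in Lemma~\ref{lem:bruhat}(2). Let $Z$ be the support of~$z$ and $Z'=Z\setminus\{x\}$. By that lemma, $\cR_x$ is the kernel of $\cK(Z)\to\cK(Z')$. The classes $b_x$ and $c$ have the same image in $H^i(\cK(Z))$.

Lemma~\ref{lem:opposite} allows us to replace the diagram $\cR_x\to\cK(Z)\leftarrow\cC_\Delta$, up to quasi-isomorphism, by
\[
\Tot\bigoplus_{J\cap I=\emptyset}\cX_J\ \xrightarrow{\ \iota\ }\ \Tot\bigoplus_{J\subsetneq\Delta}\Map\bigl(\pr_J(Z),\cX_J\bigr)\ \xleftarrow{\ \kappa\ }\ \cX_\Delta .
\]
The map $\iota$ is the inclusion of the functions supported at the points $\pr_J(x)$, and the image of~$\kappa$ consists of constant functions. For $f=(f_J)$ in the middle complex, extend each $f_J$ linearly to formal sums and put
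\[
\lambda(f)=\bigl(f_J(\pr_J(z))\bigr)_J\in\Tot\bigoplus_{J\subsetneq\Delta}\cX_J .
\]
This is a map of complexes. It takes values in the subcomplex indexed by $J\cap I=\emptyset$, since $\pr_J(z)=0$ for the other~$J$. Lemma~\ref{lem:bruhat}(1) gives $\lambda\iota=\mathrm{id}$. Lemma~\ref{lem:bruhat}(2) with $J=\Delta$ says that the coefficients of $z$ add up to zero, so $\lambda\kappa=0$. Hence, in cohomology,
\[
b_x=\lambda\iota(b_x)=\lambda\kappa(c)=0.\qedhere
\]
\end{proof}

\section{Dimension of admissible representations}\label{s:background}

This section is used only for Theorem~\ref{main2}, and its contents are standard. We take $R=\Ff$.

Let $\Lambda=\Ff[[K(0)]]$, with maximal ideal~$\mathfrak{a}$. The graded ring $\gr\Lambda$ is a polynomial ring $\Ff[t_1,\dots,t_g]$ with $g=\dim G$ \cite[Thm.~7.24]{DDMS}. A smooth representation $E$ of $K(0)$ over~$\Ff$ is admissible if its dual $E^\vee$ is finitely generated over~$\Lambda$. We then let $\delta(E)$ be the Krull dimension of $\gr E^\vee$, with $\delta(0)=-\infty$. For an integer $d\geq\max(\delta(E),0)$, we let $e_d(E)$ be the multiplicity of $\gr E^\vee$ in dimension~$d$. It is positive exactly when $\delta(E)=d$. In a short exact sequence, $\delta$ of the middle term is the maximum of $\delta$ of the other two, and $e_d$ is additive. We use the same notation for finitely generated $\Lambda$-modules.

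\begin{lemma}\label{lem:growth}
Let $E\neq0$ be admissible. Then $\dim E^{K(r)}\asymp l^{r\delta(E)}$, and for every~$j$ we have $\dim H^j(K(r),E)\ll l^{r\delta(E)}$.
\end{lemma}

\begin{proof}
Let $\mathfrak{b}_r$ be the kernel of $\Lambda\to\Ff[K(0)/K(r)]$. Its graded ideal contains the $t_i^{l^r}$, and it is generated by them because it has codimension~$l^{rg}$. So $\mathfrak{a}^{gl^r}\subset\mathfrak{b}_r\subset\mathfrak{a}^{l^r}$. The first claim follows from the Hilbert polynomial of $\gr E^\vee$.

The dual of $H^j(K(r),E)$ is $\Tor_j^\Lambda(\Lambda/\mathfrak{b}_r,E^\vee)$. Its dimension is at most that of the $j$-th Koszul homology group of $(t_1^{l^r},\dots,t_g^{l^r})$ on $\gr E^\vee$. This dimension can only increase under a Gr\"obner degeneration to a monomial module. Such a module has a finite filtration whose quotients are polynomial rings in at most $\delta(E)$ of the variables. For each quotient, the Koszul homology has dimension at most $2^gl^{r\delta(E)}$.
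\end{proof}

For $J\subset\Delta$, write $Y_{J,r}=Y_{J,UK(r)}$ and
\[
H_J=\varinjlim_rH^*(Y_{J,r},\Ff),
\]
summed over all degrees. Define $H_{J,\partial}$ and $H_{J,c}$ likewise, using the boundary and the cohomology relative to the boundary. These representations are admissible \cite[\S1]{CE12}. As $U$ has pro-order prime to~$l$, they are the $U$-invariants of the corresponding limits over all~$K$. Let $\m\mapsto\m^*$ be induced by the involution $g\mapsto g^{-1}$ of the Hecke algebra.

\begin{lemma}\label{lem:duality}
We have $\delta(H_{J,c,\m^*})\leq\delta(H_{J,\m})$. Moreover $e_d(H_{J,c,\m^*})\leq e_d(H_{J,\m})$ whenever the right-hand side is defined.
\end{lemma}

\begin{proof}
A triangulation of $Y_{J,0}$ gives a bounded complex of finite free $\Lambda$-modules with homology~$H_J^\vee$. Its $\Lambda$-dual computes $\varprojlim_rH^*(Y_{J,r},\Ff)$, the limit being taken along the transfers. By Poincar\'e duality, this limit is $H_{J,c}^\vee$, and each Hecke operator is replaced by its image under the involution. We obtain the spectral sequence of \cite[\S1]{CE12}, which starts from the modules $\Ext^i_\Lambda(H_{J,\m}^\vee,\Lambda)$ and converges to $H_{J,c,\m^*}^\vee$.

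Put $L=H_{J,\m}^\vee$. For a suitable good filtration, $\gr\Ext^i_\Lambda(L,\Lambda)$ is a subquotient of $\Ext^i_{\gr\Lambda}(\gr L,\gr\Lambda)$ \cite[\S3]{Bj89}. The latter module is supported in the support of $\gr L$, which gives the first inequality. Now localize $\gr\Lambda$ at a prime of dimension $d\geq\delta(L)$. Then $\gr L$ becomes a module of finite length over a regular local ring. Its top $\Ext$ group has the same length, and the others vanish. This gives the second inequality.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{main}}

Let $E$ be the image of $\Hh^i$ in $\Hh^i_\partial$. By Proposition~\ref{prop:one_flag}, it embeds in $H^i(\cK(\{x_0\}))$, equivariantly for $P_{\emptyset,\Sigma}$.

The root system of~$S$ is irreducible. Let $V$ be the root group of its highest root. Every simple root occurs in the highest root, so $V\subset N_J$ for all $J\neq\Delta$.

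\begin{lemma}\label{lem:highest}
The group $V_\Sigma$ acts trivially on $H^*(\cK(\{x_0\}))$.
\end{lemma}

\begin{proof}
For $J\neq\Delta$, let $V_J\subset N_J$ be the $\Q$-subgroup generated by the $M_J$-conjugates of~$V$, and put $Q_J=M_JV_J$. If $J\subset J'$, then $V_J\subset V_{J'}$. Hence $Q_J\subset Q_{J'}$, and the projection $Q_{J'}\to M_{J'}$ restricts to the projection $Q_J\to M_J$. The restriction and inflation maps
\[
\cC(P_J,P_{J,\Sigma})\longrightarrow\cC(Q_J,Q_{J,\Sigma})\longleftarrow\cC(M_J,M_{J,\Sigma})
\]
are therefore compatible with changing~$J$. They are quasi-isomorphisms, by Lemma~\ref{lem:unipotent} applied to $P_J$ and to~$Q_J$. So they induce quasi-isomorphisms of the total complexes over $J\neq\Delta$, the first of which is $\cK(\{x_0\})$. The restriction commutes with right translation by~$V_\Sigma$, and $V_\Sigma$ fixes every inflated cochain.
\end{proof}

The kernel of the action of $G_\Sigma$ on $E$ is thus a normal subgroup containing~$V_\Sigma$. Up to isogeny, the derived group of~$G$ is $\mathrm{Res}_{F/\Q}G'$ with $G'$ absolutely almost simple, and $V=\mathrm{Res}_{F/\Q}V'$ for a non-trivial unipotent subgroup $V'$ of~$G'$. So for each place $v$ of $F$ above~$\Sigma$, the subgroup of $G'(F_v)$ acting trivially on~$E$ is normal and not central. By a theorem of Tits \cite{Ti64}, such a subgroup contains the group generated by the unipotent radicals of the parabolic $F_v$-subgroups. Hence $G_\Sigma^+$ acts trivially on~$E$.

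If $G$ is semisimple and $\Sigma=\{l\}$, then $G_\Sigma^+$ is open in $G(\Q_l)$. Since $E$ is admissible \cite[\S1]{CE12}, it is finite. This proves Theorem~\ref{main}.

\subsection{Proof of Theorem~\ref{main2}}

Let $E_J$ be the sum of the localizations of $H_J$ at $\m$ and at~$\m^*$, taken once if $\m=\m^*$. Define $E_{J,\partial}$ and $E_{J,c}$ in the same way and put $\delta_J=\delta(E_J)$.

Write $\cF_{J,l}=P_J(\Q_l)\backslash G(\Q_l)$. A compact open subset $\Omega\subset\cF_{J,l}$ gives an idempotent $1_\Omega$ acting on~$H_J$. It commutes with the Hecke operators, and also with $K(r)$ if $\Omega$ is stable under $K(r)$.

\begin{lemma}\label{lem:image}
Let $J\subsetneq J'$ with $E_J\neq0$. The image $E$ of $E_{J'}\to E_J$ satisfies $\delta(E)<\delta_J$.
\end{lemma}

\begin{proof}
Let $c\in E$, and let $y_1,y_2\in\cF_J$ have the same image in~$\cF_{J'}$. Apply Lemma~\ref{lem:opposite} to two points of~$\cF$ above $y_1$ and~$y_2$. The stalks of $c$ at $y_1$ and $y_2$ then correspond to the same element of $H^*(\cX_J)$. So the support of~$c$ is a union of fibres of $\cF_J\to\cF_{J'}$. It follows that $1_\Omega$ is injective on~$E$ whenever $\Omega$ maps onto $\cF_{J',l}$.

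The map $\cF_{J,l}\to\cF_{J',l}$ is a fibration of compact $l$-adic manifolds with fibres of positive dimension, and the $K(r)$-orbits have diameter $O(l^{-r})$. Hence each $K(r)$-orbit of the base lies below at least $n_r$ orbits, with $n_r\gg l^r$. We can therefore find $n_r$ disjoint $K(r)$-stable sets~$\Omega$, each mapping onto $\cF_{J',l}$. The subspaces $1_\Omega E^{K(r)}$ of $E_J^{K(r)}$ are in direct sum, so
\[
n_r\dim E^{K(r)}\leq\dim E_J^{K(r)}.
\]
We conclude by Lemma~\ref{lem:growth}.
\end{proof}

\begin{prop}\label{prop:strict}
If $J\subsetneq J'$ and $E_J\neq0$, then $\delta_J<\delta_{J'}$.
\end{prop}

\begin{proof}
We argue by induction on $|J'|$. Let $d\geq0$ be the largest of the $\delta_J$ for $J\subsetneq J'$, and suppose that $\delta_{J'}\leq d$.

By induction, $\delta_J=d$ is possible only when $|J'\setminus J|=1$. The spectral sequence of \eqref{eq:boundary} then shows that the map
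\[
E_{J',\partial}\longrightarrow\bigoplus_{|J'\setminus J|=1}E_J
\]
has kernel and cokernel with $\delta<d$. Thus $\delta(E_{J',\partial})=d$. By Lemma~\ref{lem:image}, the image of $E_{J'}$ in $E_{J',\partial}$ has $\delta<d$. The long exact sequence of a manifold and its boundary now gives
\[
e_d(E_{J',c})=e_d(E_{J'})+e_d(E_{J',\partial})>e_d(E_{J'}).
\]
This contradicts Lemma~\ref{lem:duality}.
\end{proof}

Suppose now that $\m$ is Eisenstein along $P_J$, so that $a=|\Delta\setminus J|$. By the Hochschild--Serre spectral sequence, $H_{J,\m}\neq0$. Choose a non-zero $c\in H_{J,\m}$, an integer $r_0$ such that $K(r_0)$ fixes~$c$, and a $K(r_0)$-orbit $O\subset\cF_{J,l}$ with $1_Oc\neq0$. For $r\geq r_0$, the set $O$ splits into $\gg l^{r\dim N_J}$ orbits $\Omega$ of~$K(r)$, which $K(r_0)$ permutes transitively. The classes $1_\Omega c$ are therefore non-zero. They are linearly independent and fixed by~$K(r)$. Hence $\delta_J\geq\dim N_J$.

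Put $\delta=\delta_\Delta$. Proposition~\ref{prop:strict} and \eqref{eq:boundary} give
\[
\delta\geq\dim N_J+a\qquad\text{and}\qquad\delta(E_{\Delta,\partial})\leq\delta-1 .
\]
We claim that $\delta(H_{\Delta,\m})=\delta$. If not, then $\delta(H_{\Delta,\m^*})=\delta$. Since the boundary has smaller dimension, we get $\delta(H_{\Delta,c,\m^*})=\delta$, which contradicts Lemma~\ref{lem:duality}.

Finally, consider the spectral sequence
\[
H^j(K(r),H^i_{\Delta,\m})\Longrightarrow H^{i+j}(Y_r,\Ff)_\m
\]
and its analogue for the boundary. Together with Lemma~\ref{lem:growth}, they give the two upper bounds of the theorem. For the lower bound, let $i$ be minimal with $\delta(H^i_{\Delta,\m})=\delta$. The term $H^0(K(r),H^i_{\Delta,\m})$ has dimension $\gg l^{r\delta}$ and receives no differential. The differentials leaving it land in lower rows, which have dimension $O(l^{r(\delta-1)})$. So $\dim H^i(Y_r,\Ff)_\m\gg l^{r\delta}$ for large~$r$. This proves Theorem~\ref{main2}.

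\subsection{Proof of Corollary~\ref{cor:galois}}

Here $K_p=\GL_n(\mathcal{O}_F\otimes\Z_p)$, and $P_\emptyset$ is the group of upper triangular matrices. For a finite place $v$ not above~$\Sigma$, with norm $q_v$ and uniformizer~$\varpi_v$, let $T_{v,j}$ be the usual Hecke operators. The ideal $\m$ is the kernel of the character of the Hecke algebra that sends
\[
\sum_{j=0}^n(-1)^jq_v^{j(j-1)/2}T_{v,j}X^{n-j}\qquad\text{to}\qquad\prod_{i=1}^n\bigl(X-\nu_i(\Frob_v)\bigr).
\]

By class field theory, there are characters $\psi_i\colon F^\times\backslash\A_F^\times\to\Ffbar^\times$, unramified outside~$\Sigma$, with $\psi_i(\varpi_v)=q_v^{i-n}\nu_i(\Frob_v)$. The parity assumption says that they all have the same archimedean component~$\psi_\infty$. Choose a non-zero smooth function $\varphi\colon G(\A_f)/K^\Sigma\to\Ffbar$ such that
\[
\varphi(bg)=\psi_1(b_{11})\cdots\psi_n(b_{nn})\,\varphi(g)\qquad\text{for }b\in P_\emptyset(\A_f).
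\]
It is fixed by $UK(r)$ if $U$ is small and $r$ is large.

The function $(x,g)\mapsto\psi_\infty(\det x)\varphi(g)$ on $\pi_0\times G(\A_f)$ is invariant under $P_\emptyset(\Q)$. It therefore defines a non-zero class in $H^0(Y_{\emptyset,r},\Ffbar)$. This is an eigenclass, and its Hecke polynomial at~$v$ is $\prod_i\bigl(X-q_v^{n-i}\psi_i(\varpi_v)\bigr)$. Hence $\m$ is Eisenstein along~$P_\emptyset$. Theorem~\ref{main2} applies with $\dim N=[F:\Q]\,n(n-1)/2$ and $a=n-1$, and the corollary follows.

\end{document}
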